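\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Proof}{\noindent{\bf Proof }}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{Permanental processes of arbitrary index near a point:\\ Kolmogorov's example and general Markov kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcus and Rosen found the exact behavior at $0$ of the $k/2$-permanental sequences related to a Markov chain of Kolmogorov. We prove their limit theorems for every index $\alpha>0$ and identify all the limit points.

We then consider an $\alpha$-permanental process $X$ whose kernel $K$ is any Markov potential that is continuous and positive at $(0,0)$. No symmetry is assumed. There is a Gaussian process $\eta$, given explicitly by $K$, such that for every $\alpha>0$ and every positive function $\phi$ tending to $0$,
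\[
\limsup_{x\to0}\frac{X_x-h_xX_0}{\phi_x}=X_0^{1/2}\,\limsup_{x\to0}\frac{\eta_x}{\phi_x}\quad a.s.,\qquad h_x=\frac{K(x,0)K(0,x)}{K(0,0)^2}.
\]
Furthermore, $X$ is continuous, has a bounded discontinuity, or is unbounded at $0$ exactly when $\eta$ has the same property. The proof also establishes a conjecture of Eisenbaum and Kaspi on the continuity of Markov local times.
\end{abstract}

\section{Introduction}

Permanental processes are positive processes that play the same role for the local times of a general Markov process as squared Gaussian processes play in the symmetric case \cite{EK2}. When the kernel is not symmetric, or the index is not a multiple of $1/2$, there is in general no Gaussian representation, and lower bounds on their oscillation are hard to obtain. This paper determines their behavior at a point for every index, first for the sequences studied by Marcus and Rosen in \cite{MR} and then for general kernels.

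A process $X=\{X_x,x\in T\}$ is $\alpha$-permanental with kernel $K$ if, on every finite subset of $T$,
\begin{equation}
E\Big(e^{-\sum_xs_xX_x}\Big)=|I+KS|^{-\alpha},\qquad S=\mathrm{diag}(s_x),\quad s_x\ge0.
\end{equation}
An inverse $M$-matrix is an invertible matrix with non-negative entries whose inverse has non-positive off-diagonal entries. If all finite principal submatrices of $K$ are inverse $M$-matrices, then $X$ exists for all $\alpha>0$ \cite[Lemma 4.2]{EK2}. Finite potential densities of transient Markov processes have this property; see \cite{EK2,MRunb}.

The kernel considered in \cite{MR} is defined on $T=\{0,1/2,1/3,\ldots\}$ by
\begin{equation}\label{U}
\begin{gathered}
U(0,0)=2,\qquad U(1/i,0)=1+f_i,\qquad U(0,1/j)=1+g_j,\\
U(1/i,1/j)=\lambda_i\delta_{i,j}+1+f_ig_j,
\end{gathered}
\end{equation}
where $0<f_j,g_j<1$, $0<\lambda_j\to0$, and
\begin{equation}\label{sum}
\sum_{j\ge2}\frac{1-f_j}{\lambda_j}<1,\qquad\sum_{j\ge2}\frac{1-g_j}{\lambda_j}<1.
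\end{equation}
The main result there, \cite[Theorem 1.5]{MR}, gives the upper and lower limits of $(X_{1/n}-X_0)/(\lambda_n\log n)^{1/2}$ when $\alpha=k/2$ for an integer $k$ and $\lambda_n\log n$ converges. For other $\alpha$ only upper bounds are obtained. Our first theorem covers all $\alpha$ and imposes no regularity on $\{\lambda_n\}$.

\begin{theorem}\label{t1}
Let $\alpha>0$ and let $X$ be $\alpha$-permanental with kernel $U$. Suppose that $\phi_n>0$ and $\phi_n^2/\lambda_n\to\infty$, and set
\[
R_n=\frac{X_{1/n}^{1/2}-X_0^{1/2}}{\phi_n},\qquad
\theta=\inf\Big\{c>0:\sum_ne^{-c^2\phi_n^2/\lambda_n}<\infty\Big\}\in[0,\infty].
\]
Then
\begin{equation}
\limsup_{n\to\infty}R_n=\limsup_{n\to\infty}|R_n|=\theta\qquad a.s.
\end{equation}
If also $\phi_n\to\phi_\infty\in[0,\infty]$, then almost surely the set of limit points of $\{R_n\}$ in $[-\infty,\infty]$ is
\begin{equation}\label{cluster}
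\big[-(\theta\wedge X_0^{1/2}/\phi_\infty),\ \theta\,\big].
\end{equation}
\end{theorem}

The choice $\phi_n=1$ gives the exact discontinuity at $0$ for an arbitrary sequence $\{\lambda_n\}$. The choice $\phi_n=(\lambda_n\log n)^{1/2}$ gives $\theta=1$ and leads to the following extension of \cite[Theorem 1.5]{MR}.

\begin{corollary}\label{c1}
Suppose that $\lambda_n\log n\to\beta\in[0,\infty)$. For every $\alpha>0$, almost surely, the limit points of $(X_{1/n}-X_0)/(\lambda_n\log n)^{1/2}$ form the interval with right endpoint $\beta^{1/2}+2X_0^{1/2}$ and left endpoint
\[
\begin{cases}-X_0/\beta^{1/2}&\text{if }X_0<\beta,\\ \beta^{1/2}-2X_0^{1/2}&\text{if }X_0\ge\beta.\end{cases}
\]
\end{corollary}

We next drop the special form of the kernel. Let $T$ be a countable metric space in which $0$ is not isolated. (A separable process is covered by passing to a countable dense set.) Our only assumption is:
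\begin{itemize}
\item[(H)] All finite principal submatrices of $K$ are inverse $M$-matrices, and as $x\to0$, $K(x,x)\to K(0,0)$ and $K(x,0)K(0,x)\to K(0,0)^2$.
\end{itemize}
After shrinking $T$ we can suppose that $K(x,0)K(0,x)>0$ for all $x$. Define
\begin{equation}\label{V}
h_x=\frac{K(x,0)K(0,x)}{K(0,0)^2},\qquad V(x,y)=\frac{K(0,0)^2K(x,y)}{K(x,0)K(0,y)}-K(0,0).
\end{equation}
Then $h_x\to1$ and $V(x,x)\to0$ as $x\to0$. We show in Section \ref{s2} that there is a centered Gaussian process $\eta$ with
\begin{equation}\label{eta}
E(\eta_x\eta_y)=V(x,y)+V(y,x),
\end{equation}
and that for each positive function $\phi$ on $T\setminus\{0\}$ there is a constant $\kappa(\phi)\in[0,\infty]$ such that
\begin{equation}\label{kappa}
\limsup_{x\to0}\eta_x/\phi_x=\kappa(\phi)\qquad a.s.
\end{equation}

The next two theorems are the main results of the paper.

\begin{theorem}\label{t2}
Assume {\rm(H)}. For every $\alpha>0$ and every positive $\phi$ with $\lim_{x\to0}\phi_x=0$,
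\begin{equation}\label{mod}
\limsup_{x\to0}\frac{X_x-h_xX_0}{\phi_x}=-\liminf_{x\to0}\frac{X_x-h_xX_0}{\phi_x}=\kappa(\phi)\,X_0^{1/2}\qquad a.s.
\end{equation}
\end{theorem}

The values $\kappa(\phi)=0$ and $\kappa(\phi)=\infty$ are allowed. The factor $h_x$ can be omitted when $h_x-1=o(\phi_x)$. It is needed in general because (H) is preserved when $X_x$ is multiplied by positive numbers that tend to $1$ arbitrarily slowly. Since $\kappa(\phi)$ does not depend on $\alpha$, a modulus of the form (\ref{mod}) that is known for one index holds for all of them.

\begin{theorem}\label{t3}
Assume {\rm(H)} and let $\omega=\limsup_{x\to0}\eta_x\in[0,\infty]$. There are an absolute constant $c>0$ and constants $C_\alpha<\infty$ such that for every $\alpha>0$,
\begin{equation}
c\,\omega\le\limsup_{x\to0}\big(X_x^{1/2}-X_0^{1/2}\big)\le\limsup_{x\to0}\big|X_x^{1/2}-X_0^{1/2}\big|\le C_\alpha\,\omega\qquad a.s.
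\end{equation}
Thus $X$ is continuous at $0$ if $\omega=0$, has a bounded discontinuity at $0$ if $0<\omega<\infty$, and is unbounded near $0$ if $\omega=\infty$.
\end{theorem}

The three types of behavior found in \cite{MR} are therefore distinguished, for every kernel, by a single Gaussian quantity. Theorem \ref{t3} cannot be sharpened to an identity. In Section \ref{s6} we give two kernels with the same $\eta$ and different discontinuities.

The lower bound in Theorem \ref{t3} comes from an estimate for local times, which has another consequence. Eisenbaum and Kaspi \cite{EK1} consider a recurrent Borel right process with a Borel right dual, in which all points are regular and communicate. Let $L$ be its local times, normalized by the invariant measure, and let $V$ be the potential density of the process killed at a fixed state $0$. Define $\eta$ by (\ref{eta}) and give the state space the $L^2$ metric of $\eta$. They prove that $L$ is jointly continuous if $\eta$ is continuous on compact sets, and they conjecture the converse \cite[Theorem 1.1 and Remark 1.4]{EK1}.

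\begin{theorem}\label{t4}
In this setting, if $L$ has a jointly continuous version, then $\eta$ has a continuous version on every compact set.
\end{theorem}

This was known for L\'evy processes \cite{B} and for strongly symmetric processes \cite{book}. For permanental processes, the closest earlier result to Theorem \ref{t2} that we know of is the memoir \cite{MRlil}. It proves laws of the iterated logarithm for $\alpha=k/2$ and kernels $u(x,y)+g(x)f(y)$, where $u$ is the potential of a symmetric L\'evy process or a diffusion and $f,g$ are smooth excessive functions. The local times of related rebirthed processes are treated in \cite{FR}. Processes with $K(0,0)=0$, which we do not consider, are treated in \cite{MRzero}. General upper bounds for all $\alpha$ are given in \cite{MRsp}, and the upper bound in Theorem \ref{t3} is a direct consequence of that paper. Sufficient conditions for unboundedness are given in \cite{MRunb}. The Gaussian process (\ref{eta}) was introduced in \cite{EK1}.

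Section \ref{s2} contains preliminaries and states three lemmas on which the theorems rest. Theorem \ref{t1} and Corollary \ref{c1} are proved in Section \ref{s3}, and Theorems \ref{t2}--\ref{t4} in Section \ref{s4}. The three lemmas are proved in Section \ref{s5}. One of them uses a dimension-free Gaussian approximation for maxima of Poisson sums, which is proved in the Appendix.

\section{Preliminaries}\label{s2}

The letters $c,C$ denote positive constants that may change from line to line, and $\Delta(B)$ is the diameter of a set $B$. For a finite metric space $(J,\rho)$ let
\[
\gamma_2(J,\rho)=\min\max_{x\in J}\sum_{n\ge0}2^{n/2}\Delta(B_n(x)).
\]
The minimum is over refining sequences of partitions $\mathcal B_n$ with $\mathcal B_0=\{J\}$ and $|\mathcal B_n|\le2^{2^n}$, and $B_n(x)$ is the cell of $\mathcal B_n$ that contains $x$. Note that $\Delta(J)\le\gamma_2(J,\rho)$. We use the following standard results.
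\begin{itemize}
\item[(a)] If $G$ is a centered Gaussian vector and $\rho(x,y)=\|G_x-G_y\|_2$, then $c\gamma_2(J,\rho)\le E\max_JG\le C\gamma_2(J,\rho)$ \cite[Theorem 2.4.1]{T}.
\item[(b)] If $\|W_x-W_y\|_{\psi_2}\le\rho(x,y)$, then $P(\max_{x,y}|W_x-W_y|>C\gamma_2(J,\rho)+Cu\Delta(J))\le Ce^{-u^2}$ for $u>0$ \cite[Theorem 2.2.27]{T}.
\item[(c)] Let $r\ge1$ and let $\mathcal G\ge0$ be an increasing function of the non-empty subsets of $J$. Suppose that
\begin{equation}\label{growth}
\mathcal G(H_1\cup\dots\cup H_m)\ge\tfrac1{16}a\sqrt{\log m}+\min_i\mathcal G(H_i)
\end{equation}
whenever $m\ge2$, $a>0$, $\Delta(H_i)\le a/r$, and the sets $H_i$ are at mutual distance at least $a$. Then $\gamma_2(J,\rho)\le C_r(\mathcal G(J)+\Delta(J))$. This is \cite[Theorem 2.3.16]{T}, used with separation parameter $4r$.
\item[(d)] The variance of the maximum of a Gaussian vector is at most the largest variance of its coordinates.
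\end{itemize}

We call an irreducible continuous time Markov chain $Z$ on a finite set $J$ {\em balanced} if its generator $-A$ has zero row sums and zero column sums. This means that counting measure is invariant. For $e=(z,w)$, $z\ne w$, write $q_e=-A(z,w)$ and $\nabla_ef=f(w)-f(z)$. Let $L^x_r$ be the time spent at $x$ up to time $r$, let $\sigma_x$ be the hitting time of $x$, and let $\tau_x(s)=\inf\{r:L_r^x\ge s\}$.

Fix a base point $0\in J$ and put $F=J\setminus\{0\}$ and $V(x,y)=E^xL^y_{\sigma_0}$. Thus $V$ is the inverse of $A|_F$, extended by zero to $J\times J$. Lemma \ref{ldec} shows that this notation is consistent with (\ref{V}). Set $V_y=V(\cdot,y)$ and
\[
d^2(x,y)=V(x,x)+V(y,y)-V(x,y)-V(y,x).
\]
Most of the next lemma can be found in \cite{EK1}.

\begin{lemma}\label{lchain}
For a balanced chain,
\begin{gather}
0\le V(x,y)\le V(x,x)\wedge V(y,y),\label{p1}\\
\sum_eq_e\nabla_eV_x\nabla_eV_y=V(x,y)+V(y,x),\label{p2}\\
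d^2(x,y)=E^xL^x_{\sigma_y},\qquad|\nabla_e(V_x-V_y)|\le d^2(x,y),\label{p3}\\
E^0\exp\Big(-\sum_{x\in F}s_xL^x_{\tau_0(t)}\Big)=e^{-t\psi(s)},\qquad\psi(s)=\one^TS(I+VS)^{-1}\one,\label{p4}
\end{gather}
where the matrices in {\rm(\ref{p4})} are indexed by $F$.
\end{lemma}

\Proof The Markov property gives $V(x,y)\le V(y,y)$, and the same bound for the chain with generator $-A^T$ completes (\ref{p1}). Because the row and column sums of $A$ vanish,
\begin{equation}\label{AV}
AV_y=1_y-1_0,\qquad\sum_eq_e\nabla_ef\nabla_ef'=f^T(A+A^T)f',
\end{equation}
and (\ref{p2}) follows.

Let $f=V_x-V_y$ with $x\ne y$. The function $f-f(y)$ vanishes at $y$, and $A(f-f(y))=1_x$ off $y$. Hence it equals $z\mapsto E^zL^x_{\sigma_y}$. Its values lie between $0$ and its value at $x$, which is $d^2(x,y)$. This is (\ref{p3}).

Finally, $w(z)=E^z\exp(-\sum s_xL^x_{\sigma_0})$ satisfies $w=\one-VSw$ on $F$. Excursions from $0$ that begin at $z$ occur at rate $q_{(0,z)}=(\one^TA|_F)_z$ per unit of local time at $0$. The Laplace exponent in (\ref{p4}) is therefore $\one^TA|_F(\one-w)=\one^TSw=\psi(s)$.\qed

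By (\ref{p2}) the process $\eta$ in (\ref{eta}) exists, and $E(\eta_x-\eta_y)^2=2d^2(x,y)$. By (\ref{p3}), $d$ is a metric that does not depend on the base point.

If a random variable $\Lambda\ge0$ satisfies $Ee^{-p\Lambda}\le e^{-sp/(1+pv)}$ for all $p\ge0$, then
\begin{equation}\label{tail}
P\big(\Lambda^{1/2}\le\sqrt s-w\big)\le e^{-w^2/v},\qquad w\ge0.
\end{equation}
For $w<\sqrt s$ this is Markov's inequality with $1+pv=\sqrt s/(\sqrt s-w)$, and the case $w=\sqrt s$ is a limit. By (\ref{p4}) with base point $x$, the bound applies to $L^y_{\tau_x(s)}$ under $P^x$, with $v=d^2(x,y)$. By Jensen's inequality it also applies to every conditional expectation of this variable.

Now assume (H) and set $Y_x=X_x/h_x$. The following decomposition is a form of the non-symmetric Ray--Knight theorem; compare \cite[Section 3]{EK2}.

\begin{lemma}\label{ldec}
For each finite non-empty $F\subset T\setminus\{0\}$ there is a balanced chain on $J=F\cup\{0\}$ whose matrix $V$ is given by {\rm(\ref{V})}. There are conditional laws $P_t$, $t>0$, for $Y$ given $Y_0=t$, under which, for each such $F$,
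\begin{equation}\label{dec}
\{Y_x,x\in F\}\stackrel{law}{=}\{Y'_x+L^x_{\tau_0(t)},x\in F\}.
\end{equation}
Here the chain starts at $0$, and $Y'$ is an independent $\alpha$-permanental vector with kernel $V$.
\end{lemma}

\Proof Let $k=K(0,0)$ and $W(x,y)=k+V(x,y)$ on $J\times J$, with $V$ as in (\ref{V}). We get $W$ from $K$ by multiplying row $x$ by $k/K(x,0)$ and column $y$ by $k/K(0,y)$. Hence $W$ is an inverse $M$-matrix and a kernel for $Y$. Its row and column with index $0$ are constant and equal to $k$, so $A=W^{-1}-k^{-1}1_01_0^T$ has zero row and column sums. The Schur complement formula gives $A|_F=(V|_F)^{-1}$. The chain with generator $-A$ has no transient states, since counting measure is invariant. It has no closed class inside $F$, since $A|_F$ is invertible. It is therefore irreducible.

The determinant formula for a rank one perturbation gives
\[
|I+WS|^{-\alpha}=|I+VS|^{-\alpha}\big(1+k(s_0+\psi(s))\big)^{-\alpha}=E\Big(e^{-s_0Y_0}\,|I+VS|^{-\alpha}e^{-Y_0\psi(s)}\Big).
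\]
So the conditional Laplace transform given $Y_0=t$ is
\begin{equation}\label{LT}
|I+VS|^{-\alpha}e^{-t\psi(s)}.
\end{equation}
By (\ref{p4}) this is the transform of the right-hand side of (\ref{dec}). These transforms are consistent as $F$ varies, and they define $P_t$.\qed

Since $X_0=Y_0>0$ almost surely, it is enough to prove an almost sure statement under $P_t$ for each $t>0$.

By \cite[Theorem 1.1]{MRsp}, the square root of an $\alpha$-permanental process with kernel $W$ has increments of $\psi_2$ norm at most
\[
C_\alpha\big(W(x,x)+W(y,y)-2(W(x,y)W(y,x))^{1/2}\big)^{1/2}.
\]
Take $W=k+V$ or $W=V$, and suppose that $V(x,y)\le V(y,x)$. The expression in parentheses is at most $(V(x,x)-V(x,y))+(V(y,y)-V(x,y))$, and by (\ref{p1}) each of these two terms is at most $d^2(x,y)$. Thus, under the unconditioned laws and with $Y_0'=0$,
\begin{equation}\label{subg}
\|Y_x^{1/2}-Y_y^{1/2}\|_{\psi_2}\le C_\alpha d(x,y),\qquad\|(Y'_x)^{1/2}-(Y'_y)^{1/2}\|_{\psi_2}\le C_\alpha d(x,y).
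\end{equation}

Let $T_m$ be the set of $x\ne0$ within distance $1/m$ of $0$ in the metric of $T$. Given $\phi>0$, write $\zeta_x=\eta_x/\phi_x$.

\begin{lemma}\label{lzero}
Formula {\rm(\ref{kappa})} holds with $\kappa(\phi)=\lim_mE\sup_{T_m}\zeta^+$. If $E\zeta_x^2\not\to0$ as $x\to0$, then $\kappa(\phi)=\infty$.
\end{lemma}

\Proof Suppose that $E\zeta_x^2\to0$. By (d), for large $m$, $\sup_{T_m}\zeta^+$ is almost surely infinite if its mean is infinite, and otherwise its variance is at most $\sup_{T_m}E\zeta_x^2$. These suprema decrease in $m$, so they converge almost surely to the limit of their means. Also $\limsup\zeta_x\ge0$, since $\zeta_x\to0$ in probability.

In the other case choose $x_j\to0$ with $\inf_jE\zeta_{x_j}^2>0$ and $V(x_{j+1},x_{j+1})\le V(x_j,x_j)/4$. By (\ref{p1}) the correlations of the $\eta_{x_j}$ are at most $1/2$. Sudakov's inequality and (d) show that the standardized variables are almost surely unbounded above. The same is then true of the $\zeta_{x_j}$.\qed

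The next three lemmas are the main steps toward Theorems \ref{t1}, \ref{t2} and \ref{t3} respectively. Their proofs are in Section \ref{s5}.

\begin{lemma}\label{lA}
Assume {\rm(H)} with $T=\{0,1/2,1/3,\ldots\}$. Write $V_{ij}=V(1/i,1/j)$ and $v_i=V_{ii}$, and suppose that
\begin{equation}\label{offdiag}
\sum_{i\ne j}\frac{V_{ij}}{v_iv_j}<\infty.
\end{equation}
Then under $P_t$ every tail event of $\{Y_{1/n}\}$ has the same probability as it has for independent random variables $\widetilde Y_n$ with
\begin{equation}\label{ind}
Ee^{-p\widetilde Y_n}=(1+pv_n)^{-\alpha}e^{-tp/(1+pv_n)}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lB}
Assume {\rm(H)}. Let $F\subset T\setminus\{0\}$ be finite, and suppose that $0<\phi\le\delta\le1$ on $F$ and $E\max_F\zeta^+\le M$. Let $\chi\in C^3(\mathbb R)$ satisfy $|\chi|,|\chi'|,|\chi''|,|\chi'''|\le1$. Then for either choice of sign,
\[
\Big|E_t\,\chi\Big(\max_{x\in F}\frac{(\pm(Y_x-t))^+}{\phi_x}\Big)-E\,\chi\Big(\sqrt t\,\max_F\zeta^+\Big)\Big|\le C\delta^{1/3},
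\]
where $C$ depends only on $\alpha$, $t$ and $M$.
\end{lemma}

\begin{lemma}\label{lC}
There are absolute constants $c,C$ such that for every balanced chain on a set $J$ of $d$-diameter $\Delta$, and all $u\ge1$ and $\sqrt t\ge C\Delta\sqrt u$,
\[
P^0\Big(\max_{x\in J}\big(L^x_{\tau_0(t)}\big)^{1/2}\ge\sqrt t+cE\max_J\eta-C\Delta\sqrt u\Big)\ge1-2e^{-u}.
\]
\end{lemma}

\section{Proof of Theorem \ref{t1}}\label{s3}

Principal submatrices of inverse $M$-matrices are inverse $M$-matrices, so \cite[Lemma 2.3]{MR} and (\ref{sum}) show that $U$ satisfies (H). Substituting (\ref{U}) in (\ref{V}) we get
\[
h_{1/n}=\frac{(1+f_n)(1+g_n)}4,\qquad V_{ij}=\frac{4\lambda_i\delta_{i,j}+2(1-f_i)(1-g_j)}{(1+f_i)(1+g_j)}.
\]
By (\ref{sum}), $\lambda_n\le v_n\sim\lambda_n$, condition (\ref{offdiag}) holds, and $1-h_{1/n}=o(\lambda_n)=o(\phi_n)$. Under $P_t$, therefore,
\[
R_n=(1+o(1))\frac{Y_{1/n}^{1/2}-\sqrt t}{\phi_n}+o(1).
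\]
By Lemma \ref{lA} it suffices to prove the theorem for the independent variables $\widetilde R_n=(\widetilde Y_n^{1/2}-\sqrt t)/\phi_n$, with $X_0$ replaced by $t$.

According to (\ref{ind}), $\widetilde Y_n/v_n$ is a gamma variable whose shape is $\alpha$ plus a Poisson variable of mean $t/v_n$. Summing over the Poisson variable shows that $\widetilde Y_n^{1/2}$ has density
\[
p_n(r)=\frac{2r}{v_n}\Big(\frac r{\sqrt t}\Big)^{\alpha-1}e^{-(r^2+t)/v_n}I_{\alpha-1}\Big(\frac{2r\sqrt t}{v_n}\Big),
\]
where $I_{\alpha-1}$ is the modified Bessel function. Fix $r_0>0$. Since $I_{\alpha-1}(z)\sim e^z/\sqrt{2\pi z}$ at infinity, we have, uniformly in $r\ge r_0$,
\[
p_n(r)\sim(\pi v_n)^{-1/2}(r/\sqrt t)^{\alpha-1/2}e^{-(r-\sqrt t)^2/v_n}.
\]
On this range $|(\alpha-1/2)\log(r/\sqrt t)|\le C+(r-\sqrt t)^2$. Hence for large $n$ and $r\ge r_0$, with constants depending on $\alpha,t,r_0$,
\begin{equation}\label{dens}
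cv_n^{-1/2}e^{-(1+v_n)(r-\sqrt t)^2/v_n}\le p_n(r)\le Cv_n^{-1/2}e^{-(1-v_n)(r-\sqrt t)^2/v_n}.
\end{equation}

Put $u_n=\phi_n^2/v_n\sim\phi_n^2/\lambda_n$. Using (\ref{dens}) for the upper tail and (\ref{tail}) for the lower tail,
\[
P(|\widetilde R_n|>y)\le Ce^{-(1-v_n)y^2u_n}.
\]
This is summable when $y>\theta$, so $\limsup|\widetilde R_n|\le\theta$. That proves the theorem when $\theta=0$.

Suppose that $\theta>0$. Let $-\theta<y_1<y_2<\theta$ and assume that
\begin{equation}\label{pos}
\liminf_n\,(\sqrt t+y_1\phi_n)>0.
\end{equation}
By (\ref{dens}), for large $n$,
\[
P(y_1\le\widetilde R_n\le y_2)\ge c(y_2-y_1)\sqrt{u_n}\,e^{-(1+v_n)(y_1^2\vee y_2^2)u_n}.
\]
These terms have an infinite sum. By the Borel--Cantelli lemma, almost surely every such interval with rational endpoints is visited infinitely often.

Condition (\ref{pos}) always holds when $y_1\ge0$, so $\limsup\widetilde R_n=\theta$. When $\phi_n\to\phi_\infty$ it holds for all $y_1>-\sqrt t/\phi_\infty$. The set of limit points is closed, so it contains (\ref{cluster}). It contains nothing else, because $\widetilde R_n\ge-\sqrt t/\phi_n$ and $\limsup|\widetilde R_n|\le\theta$.\qed

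\noindent{\bf Proof of Corollary \ref{c1} } Take $\phi_n=(\lambda_n\log n)^{1/2}$, so that $\theta=1$ and $\phi_\infty=\beta^{1/2}$. We have
\[
(X_{1/n}-X_0)/\phi_n=R_n(2X_0^{1/2}+\phi_nR_n).
\]
The function $z\mapsto z(2X_0^{1/2}+\beta^{1/2}z)$ is increasing on the interval (\ref{cluster}) and maps it onto the stated interval.\qed

\section{Proofs of Theorems \ref{t2}, \ref{t3} and \ref{t4}}\label{s4}

\noindent{\bf Proof of Theorem \ref{t2} } Write $\kappa=\kappa(\phi)$. Since $X_x-h_xX_0=h_x(Y_x-Y_0)$ and $h_x\to1$, we must show that for both signs
\begin{equation}\label{goal}
\limsup_{x\to0}\pm(Y_x-t)/\phi_x=\kappa\sqrt t,\qquad P_t\ a.s.
\end{equation}
Let $\chi$ be a smooth function whose derivative has compact support. It extends continuously to $+\infty$, and Lemma \ref{lB} applies to a multiple of it.

Suppose that $\kappa<\infty$. For large $m$, Lemma \ref{lB} applies to every finite $F\subset T_m$, with $M=\kappa+1$ and $\delta=\sup_{T_m}\phi$. Let $F$ increase to $T_m$ and then let $m\to\infty$. By Lemma \ref{lzero},
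\[
E_t\,\chi\Big(\limsup_{x\to0}(\pm(Y_x-t))^+/\phi_x\Big)=\chi(\kappa\sqrt t).
\]
As $\chi$ is arbitrary, the upper limit is almost surely $\kappa\sqrt t$. This is (\ref{goal}) when $\kappa>0$. When $\kappa=0$ the two signs together show that $(Y_x-t)/\phi_x\to0$.

Suppose that $\kappa=\infty$. Replace $\phi_x$ by $\phi_x\vee V(x,x)^{1/2}$. Either this does not change $\phi$ near $0$, or the new variances $E\zeta_x^2$ do not tend to $0$. In both cases $\kappa$ remains infinite, by Lemma \ref{lzero}. It suffices to prove (\ref{goal}) for this larger function, for which $E\zeta_x^2\le2$.

Adding a point to $F$ increases $E\max_F\zeta^+$ by at most $E\zeta_x^+\le1$. Hence for every $M\ge1$ and every $m$ there is a finite $F\subset T_m$ with $M\le E\max_F\zeta^+\le M+1$. By (d),
\[
P\big(\max_F\zeta^+\ge M/2\big)\ge1-8/M^2.
\]
Apply Lemma \ref{lB} with $\chi$ between the indicators of $[M\sqrt t/2,\infty)$ and $[M\sqrt t/4,\infty)$, and let $m\to\infty$. This gives
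\[
P_t\Big(\limsup_{x\to0}\pm(Y_x-t)/\phi_x\ge M\sqrt t/4\Big)\ge1-8/M^2.
\]
Letting $M\to\infty$ proves (\ref{goal}).\qed

\noindent{\bf Proof of Theorem \ref{t3} } Since $h_x\to1$ we can work with $Y$. The $d$-diameter $\Delta_m$ of $T_m\cup\{0\}$ tends to $0$, and $\omega_m=E\sup_{T_m}\eta^+$ decreases to $\omega$. If $\omega<\infty$, then by (\ref{subg}), (a) and (b),
\[
P\Big(\sup_{x\in T_m}|Y_x^{1/2}-Y_0^{1/2}|>C_\alpha(\omega_m+u\Delta_m)\Big)\le Ce^{-u^2}.
\]
Let $m\to\infty$ and then $u\to\infty$ to get the upper bound. This also settles the case $\omega=0$.

Let $0<\omega'<\omega$ and $u\ge1$. For each $m$ there is a finite $F\subset T_m$ with $E\max_F\eta^+\ge\omega'$. By (\ref{dec}) and Lemma \ref{lC}, for large $m$,
\[
P_t\Big(\sqrt t\vee\sup_{x\in T_m}Y_x^{1/2}\ge\sqrt t+c\omega'-C\Delta_m\sqrt u\Big)\ge1-2e^{-u}.
\]
Let $m\to\infty$, then $u\to\infty$, and then $\omega'\uparrow\omega$.\qed

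\noindent{\bf Proof of Theorem \ref{t4} } It is shown in \cite[Sections 2 and 4]{EK1} that $E(\eta_x-\eta_y)^2=2E^xL^x_{\sigma_y}$ and that $E^xL^y_{\tau_x(s)}=s$. Let $J$ be a finite set containing $x$, and time change the process by the inverse of $\sum_{y\in J}L^y$. The result is an irreducible chain on $J$ whose occupation times are the time changed local times. It is balanced by the second identity. By the first identity and (\ref{p3}), its Gaussian process with base point $x$ has the law of $\eta-\eta_x$.

Let $H$ be compact, let $x\in H$, and let $B_r=\{y\in H:d(x,y)\le r\}$. Take a separable version of $\eta$ on $H$. Apply Lemma \ref{lC} with $t=1$ and $u=2$ to the finite subsets of $B_r$. For small $r$ it shows that every median under $P^x$ of $\sup_{y\in B_r}(L^y_{\tau_x(1)})^{1/2}$ is at least
\[
1+cE\sup_{y\in B_r}(\eta_y-\eta_x)-Cr.
\]
These medians tend to $1$ as $r\to0$, because $L$ is continuous. Hence the expectation tends to $0$, and by symmetry $\eta|_H$ is almost surely continuous at $x$. The It\^o--Nisio theorem says that the oscillation function of $\eta|_H$ is deterministic \cite[Section 5.3]{book}. It vanishes at every point, so $\eta$ is almost surely continuous on $H$.\qed

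\section{Proofs of Lemmas \ref{lA}, \ref{lB} and \ref{lC}}\label{s5}

\noindent{\bf Proof of Lemma \ref{lA} } Let $\epsilon_m$ be the sum of $4V_{ij}/(v_iv_j)$ over all $i\ne j$ with $i,j\ge m$. Take $m$ so large that $\epsilon_m\le1/2$ and $v_j\le1$ for $j\ge m$, and restrict to the indices $m,\ldots,n$. Write $V=D+B$ with $D=\mathrm{diag}(v_j)$, and let $\widetilde S=S(I+DS)^{-1}$. Then
\[
I+VS=(I+B\widetilde S)(I+DS),\qquad\psi(s)=\one^T\widetilde S(I+B\widetilde S)^{-1}\one.
\]
Consequently (\ref{LT}) is the product of the transforms (\ref{ind}), multiplied by $e^{Q(s)}$, where
\[
Q(s)=\sum_{k\ge1}(-1)^k\Big(\frac\alpha k\,\mathrm{tr}(B\widetilde S)^k-t\,\one^T\widetilde S(B\widetilde S)^k\one\Big).
\]

We bound this series in the Banach algebra of Laplace transforms of finite signed measures, with the total variation norm. The entry $s_j/(1+v_js_j)$ of $\widetilde S$ is $1/v_j$ times the transform of the difference of a point mass at $0$ and an exponential law. Its norm is therefore $c_j=2/v_j\ge1$. It follows that both $\mathrm{tr}(B\widetilde S)^k$ and $\one^T\widetilde S(B\widetilde S)^k\one$ have norm at most
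\[
\sum_{i_0,\ldots,i_k}\prod_{l=1}^kc_{i_{l-1}}B_{i_{l-1}i_l}c_{i_l}\le\epsilon_m^k.
\]
Thus the series converges and $\|e^Q-1\|\le e^{2(\alpha+t)\epsilon_m}-1$.

This bounds the total variation distance between the laws of $\{Y_{1/j}\}_{j=m}^n$ and $\{\widetilde Y_j\}_{j=m}^n$. The bound does not depend on $n$, so it also holds for $n=\infty$. It tends to $0$ as $m\to\infty$.\qed

For Lemma \ref{lB} we write the local times as a compensated sum over the individual jumps of the chain. By (\ref{p3}), a jump changes the difference between coordinates $x$ and $y$ by at most $d^2(x,y)$, whereas the standard deviation of this difference is of order $d(x,y)$. This gap gives a Gaussian approximation at all scales at once.

\medskip\noindent{\bf Proof of Lemma \ref{lB} } In this proof constants depend only on $\alpha,t,M$, and $\|\cdot\|$ is the maximum norm. Consider the chain of Lemma \ref{ldec} on $J=F\cup\{0\}$, started at $0$. Set $\phi_0=\zeta_0=0$ and
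\[
b_e(x)=\nabla_eV_x/\phi_x,\quad x\in F,\qquad b_e(0)=0.
\]
By (\ref{p2}), $\sum_eq_eb_e(x)b_e(y)=E\zeta_x\zeta_y$. Since $E\zeta_x^+\le M$, we have $E\zeta_x^2\le C$, that is, $V(x,x)\le C\phi_x^2$.

\medskip\noindent{\it Step 1: Poisson sums with fixed intensities.} Let $0<\phi_x\le\phi_y$. By (\ref{p3}),
\[
|b_e(x)-b_e(y)|\le\frac{d^2(x,y)}{\phi_y}+V(x,x)\Big(\frac1{\phi_x}-\frac1{\phi_y}\Big).
\]
The identity $\eta_x-\eta_y=\phi_y(\zeta_x-\zeta_y)+(\phi_x-\phi_y)\zeta_x$ gives $d^2(x,y)\le\phi_y^2E(\zeta_x-\zeta_y)^2+C(\phi_y-\phi_x)^2$. Hence
\begin{equation}\label{jump}
|b_e(x)-b_e(y)|\le\delta E(\zeta_x-\zeta_y)^2+C|\phi_x-\phi_y|.
\end{equation}
This also holds for $x=0$, because $|b_e(y)|\le V(y,y)/\phi_y\le C\phi_y$.

Let $C_0$ be the larger of $t+1$ and the constant in (\ref{jump}), and define
\[
\rho^2(x,y)=C_0\big(E(\zeta_x-\zeta_y)^2+|\phi_x-\phi_y|/\delta\big).
\]
Then $\rho$ is the $L^2$ metric of $C_0^{1/2}(\zeta_x+B(\phi_x/\delta))$, where $B$ is an independent Brownian motion. As $\phi_x/\delta\in[0,1]$, (a) gives $\gamma_2(J,\rho)\le C$.

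Let $N_e$ be independent Poisson processes with rates $q_e$, and let $\xi_e$ be independent standard normal variables. For $\ell\in[0,t+1]^J$ set
\[
\Xi(\ell)=\sum_{e=(z,w)}\big(N_e(\ell_z)-q_e\ell_z\big)b_e,\qquad G(\ell)=\sum_{e=(z,w)}(q_e\ell_z)^{1/2}\xi_eb_e.
\]
Lemma \ref{lApp} applies to the vectors $\pm b_e$ with the metric $\rho$. It gives
\begin{equation}\label{PG}
\big|E\chi(\max_J\pm\Xi(\ell))-E\chi(\max_JG(\ell))\big|\le C\delta^{1/3},
\end{equation}
and the same bound with $\chi$ replaced by the identity function. If $\ell\le s\one$, then adding to $G(\ell)$ an independent copy of $G(s\one-\ell)$ produces a copy of $\sqrt s\,\zeta$. By Jensen's inequality, $E\max_JG(\ell)\le M\sqrt s$. Therefore
\begin{equation}\label{Xi}
E\|\Xi(\ell)\|\le2M\|\ell\|^{1/2}+C\delta^{1/3}.
\end{equation}

\medskip\noindent{\it Step 2: local times.} Construct the chain $Z$ from the processes $N_e$ in the usual way: while at $z$, it jumps to $w$ when its local time at $z$ reaches the next point of $N_{(z,w)}$. Let $\epsilon=\delta^{2/3}$, $t'=t+\epsilon$, and
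\[
\vartheta=\tau_0(t)\wedge\min_{x\in F}\tau_x(t'),\qquad\ell_z=L^z_\vartheta\le t'.
\]
The number of jumps along $e=(z,w)$ up to time $\vartheta$ is $N_e(\ell_z)$. Summing increments along the path, and using (\ref{AV}), we get
\[
\sum_eN_e(\ell_z)\nabla_eV_x=V(Z_\vartheta,x),\qquad\sum_eq_e\ell_z\nabla_eV_x=-\sum_z\ell_z(AV_x)(z)=\ell_0-\ell_x.
\]
Hence
\begin{equation}\label{ident}
\phi_x\,\Xi(\ell)(x)=\ell_x-\ell_0+V(Z_\vartheta,x),\qquad x\in F.
\end{equation}

By the strong Markov property, the processes $N_e(\ell_z+\cdot)-N_e(\ell_z)$ are independent Poisson processes, independent of the path up to $\vartheta$. Given that path, $\Xi(t'\one)-\Xi(\ell)$ is thus distributed as the Poisson sum of Step 1 with the fixed argument $t'\one-\ell$. In particular it has conditional mean zero, and so
\[
E\|\Xi(\ell)\|\le E\|\Xi(t'\one)\|\le C.
\]
Since $V(Z_\vartheta,x)\le V(x,x)\le C\delta^2$, (\ref{ident}) yields $E\max_x|\ell_x-\ell_0|\le C\delta$. The event
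\[
\Omega_0=\{\max_x|\ell_x-\ell_0|<\epsilon\}
\]
therefore has probability at least $1-C\delta^{1/3}$.

On $\Omega_0$ every $\ell_x$ is less than $t'$. Hence, almost surely on this event, $\vartheta=\tau_0(t)$, $Z_\vartheta=0$, $\ell_0=t$ and $\|t'\one-\ell\|\le2\epsilon$. By (\ref{ident}), and (\ref{Xi}) applied conditionally,
\begin{equation}\label{close}
E\Big(\max_{x\in F}\Big|\frac{L^x_{\tau_0(t)}-t}{\phi_x}-\Xi(t'\one)(x)\Big|\,;\,\Omega_0\Big)\le2M\sqrt{2\epsilon}+C\delta^{1/3}\le C\delta^{1/3}.
\end{equation}

\medskip\noindent{\it Step 3: the vector $Y'$.} For $j\ge0$ let $F_j=\{x\in F:2^{-j-1}\delta<\phi_x\le2^{-j}\delta\}$. Then $E\max_{F_j\cup\{0\}}\eta\le2^{-j}\delta M$. By (a), (b) and (\ref{subg}), $E\max_{F_j\cup\{0\}}Y'\le C4^{-j}\delta^2$. Summing over $j$,
\begin{equation}\label{Yp}
E\max_{x\in F}Y'_x/\phi_x\le C\delta.
\end{equation}

To finish, use (\ref{dec}), (\ref{Yp}), (\ref{close}) and the bound on $P(\Omega_0^c)$ to replace $(Y-t)/\phi$ by $\Xi(t'\one)$, at a cost $C\delta^{1/3}$. Then apply (\ref{PG}). The vector $G(t'\one)$ has the law of $\sqrt{t'}\,\zeta$, and $\sqrt{t'}-\sqrt t\le\delta^{1/3}$.\qed

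Lemma \ref{lC} requires an analogue of Sudakov's inequality for local times. We obtain it from the holding times, which were used for lower bounds in \cite{MRunb}, together with the non-reversible form of Foster's theorem; see Tetali \cite{Te}. For reversible chains, local times were related to $\gamma_2$ by Ding, Lee and Peres \cite{DLP} through the isomorphism theorem. Generic chaining was applied directly to Markov chains by Lehec \cite{Le}.

\begin{lemma}\label{lSud}
There is an absolute constant $C_1\ge2$ with the following property. Let $x_1,\ldots,x_m$, $m\ge2$, be states of a balanced chain with $0<a\le d(x_i,x_j)\le D$ for $i\ne j$. If $u\ge1$ and $\sqrt s\ge C_1D\sqrt u$, then
\[
P^{x_1}\Big(\max_i\big(L^{x_i}_{\tau_{x_1}(s)}\big)^{1/2}<\sqrt s+\frac a8\sqrt{\log m}-C_1D\sqrt u\Big)\le\frac{e^{-u}}2.
\]
\end{lemma}

\Proof The term $i=1$ equals $\sqrt s$, and $a\le D$. We can therefore assume that
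\begin{equation}\label{mlarge}
\log m>64C_1^2u.
\end{equation}
Observe the chain only while it is in $\{x_1,\ldots,x_m\}$. The new chain is balanced and has the same local times at $\tau_{x_1}(s)$. By (\ref{p3}) it has the same metric. Use $x_1$ as its base point, and let $\Sigma$ be the symmetric part of $A|_F$, which is positive definite by (\ref{AV}) and irreducibility. Write $A|_F=\Sigma^{1/2}(I+N)\Sigma^{1/2}$, where $N$ is antisymmetric. Expanding $d^2$ gives
\[
\sum_{e=(z,w)}q_ed^2(z,w)=2\,\mathrm{tr}(\Sigma V)=2\,\mathrm{tr}(I+N)^{-1}\le2(m-1),
\]
because the eigenvalues of $N$ are purely imaginary. Thus $\sum_iA(x_i,x_i)\le2(m-1)/a^2$. It follows that there is a set $\mathcal I\subset\{2,\ldots,m\}$, with $|\mathcal I|\ge(m-1)/2$, on which the mean holding times $\mu_i=1/A(x_i,x_i)$ are at least $a^2/4$.

Condition on the sequence of states visited and on the holding times at $x_1$. This determines the number $n_i$ of visits to $x_i$ before $\tau_{x_1}(s)$. The local times at the $x_i$, $i\ge2$, are then independent and distributed as $\mu_i\Gamma_{n_i}$, where $\Gamma_n$ is a sum of $n$ independent standard exponential variables.

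Call $i\in\mathcal I$ good if $\sqrt{\mu_in_i}>\sqrt s-2D\sqrt u$. This forces $n_i\ge1$. Since $\mu_in_i$ is a conditional expectation of $L^{x_i}_{\tau_{x_1}(s)}$, (\ref{tail}) shows that each $i$ fails to be good with probability at most $e^{-4u}$. By Markov's inequality there are at least $(m-1)/4$ good indices, except on an event of probability at most $2e^{-4u}\le e^{-u}/4$.

The density $p(r)=2r^{2n-1}e^{-r^2}/(n-1)!$ of $\Gamma_n^{1/2}$ satisfies $p(\sqrt n)\ge c$, by Stirling's formula. Also $(\log p)'(\sqrt n)\ge-1$, and $(\log p)''\ge-4$ on $[\sqrt n,\infty)$. Hence $p(\sqrt n+y)\ge ce^{-y-2y^2}$ for $y\ge0$. Integrating over $[y,y+1]$ gives
\[
P\big(\Gamma_n^{1/2}\ge\sqrt n+y\big)\ge ce^{-4y^2},\qquad n\ge1,\ y\ge0.
\]
Take $y=\frac14\sqrt{\log m}$. Each good index, independently and with conditional probability at least $cm^{-1/4}$, satisfies
\[
\big(L^{x_i}_{\tau_{x_1}(s)}\big)^{1/2}\ge\sqrt s-2D\sqrt u+\frac a8\sqrt{\log m}.
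\]
The probability that at least $(m-1)/4$ good indices all fail is at most $\exp(-cm^{3/4})$. By (\ref{mlarge}) this is at most $e^{-u}/4$ if $C_1$ is large enough.\qed

\noindent{\bf Proof of Lemma \ref{lC} } For $x\in B\subset J$, say that $g\ge0$ is a {\em gain} for $(B,x)$ if
\begin{equation}\label{gain}
P^x\Big(\max_{y\in B}\big(L^y_{\tau_x(s)}\big)^{1/2}<\sqrt s+g-2C_1\Delta(B)\sqrt u\Big)\le e^{-u}
\end{equation}
for all $u\ge1$ and $s>0$ with $\sqrt s\ge2C_1\Delta(B)\sqrt u$. The gains for $(B,x)$ form a compact interval that contains $0$. By the strong Markov property at $\sigma_x$, (\ref{gain}) remains true when the chain starts from any other state, since the time before $\sigma_x$ only adds to the local times.

Let $\mathcal G(H)$ be the largest gain among all pairs with $x\in B\subset H$. This is increasing in $H$. We claim that it satisfies (\ref{growth}) with $r=48C_1$.

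Let $H_1,\ldots,H_m$ be as in (c), and let $g=\min_i\mathcal G(H_i)$. Choose $x_i\in B_i\subset H_i$ so that $g$ is a gain for $(B_i,x_i)$. Put $B=\bigcup_iB_i$ and $D=\Delta(B)\ge a$. Given $u\ge1$ and $\sqrt s\ge2C_1D\sqrt u$, define
\[
\sqrt{s'}=\sqrt s+\frac a8\sqrt{\log m}-C_1D\sqrt u,\qquad u'=u+\log(2m).
\]
Since $\Delta(B_i)\le a/(48C_1)$ and $u'\le u+2\log m$,
\begin{equation}\label{loss}
2C_1\Delta(B_i)\sqrt{u'}\le C_1D\sqrt u+\frac a{16}\sqrt{\log m}\le\sqrt{s'}.
\end{equation}
Start the chain at $x_1$. Apply Lemma \ref{lSud}, and apply (\ref{gain}) to each $(B_i,x_i)$ with parameters $s',u'$. Outside an event of probability at most $e^{-u}/2+me^{-u'}=e^{-u}$, there is an $i$ with $\tau_{x_i}(s')\le\tau_{x_1}(s)$, and for every $i$,
\[
\max_{y\in B_i}\big(L^y_{\tau_{x_i}(s')}\big)^{1/2}\ge\sqrt{s'}+g-2C_1\Delta(B_i)\sqrt{u'}.
\]
Local times increase with time, so by (\ref{loss}),
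\[
\max_{y\in B}\big(L^y_{\tau_{x_1}(s)}\big)^{1/2}\ge\sqrt s+g+\frac a{16}\sqrt{\log m}-2C_1D\sqrt u.
\]
Thus $g+\frac a{16}\sqrt{\log m}$ is a gain for $(B,x_1)$, and the claim is proved.

By (c) and (a), $\mathcal G(J)\ge cE\max_J\eta-C\Delta$. Choose $(B,x)$ with gain $\mathcal G(J)$. Suppose that $\sqrt t\ge(2C_1+1)\Delta\sqrt u$, and put $\sqrt s=\sqrt t-\Delta\sqrt u$. By (\ref{tail}), $P^0(\tau_x(s)>\tau_0(t))\le e^{-u}$. Together with (\ref{gain}) this proves the lemma.\qed

\section{Two kernels with the same Gaussian process}\label{s6}

We show that when $0<\omega<\infty$, the size of the discontinuity is not determined by $\alpha$, $X_0$ and the law of $\eta$.

Split $\{1/2,1/3,\ldots\}$ into consecutive blocks, the $m$-th of which has $\lceil e^m\rceil$ points. Let $V^{(1)}$ be block diagonal, with entries $m^{-1}1_{\{i\le j\}}$ in block $m$ and with zero row and column at $0$. Let $V^{(2)}$ be its symmetric part, and put
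\[
K^{(l)}(x,y)=1+V^{(l)}(x,y),\qquad l=1,2.
\]
The inverse of a block of $V^{(1)}$ has $m$ on the diagonal and $-m$ just above it. The inverse of a block of $V^{(2)}$ of size $n$ is $2m(I-\one\one^T/(n+1))$. Both have non-positive off-diagonal entries and non-negative row and column sums. On finitely many blocks we can therefore add a row and column at $0$ to get the matrix $A$ of a balanced chain. By (\ref{AV}), the corresponding restriction of $K^{(l)}$ has inverse $A+1_01_0^T$. Hence both kernels satisfy (H), with $h\equiv1$.

The two kernels have the same Gaussian process. In block $m$ it is $\eta_j=m^{-1/2}(\xi_m+\xi'_j)$, where all the $\xi_m$ and $\xi_j'$ are independent standard normal variables. Thus $\limsup\pm\eta=\sqrt2$.

Take $\alpha=1/2$. For $K^{(2)}$ we can write $X=(\xi+\eta/\sqrt2)^2/2$, with another independent standard normal variable $\xi$. Therefore
\[
\limsup_{x\to0}X_x=\big(X_0^{1/2}+2^{-1/2}\big)^2,
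\]
which is less than $1$ with positive probability.

For $K^{(1)}$ the matrix $V^{(1)}$ is triangular. The coordinates of $Y'$ in (\ref{dec}) are then independent gamma variables, with shape $1/2$ and with scale $1/m$ in block $m$. The Borel--Cantelli lemma gives $\limsup Y'_x=1$, and so $\limsup_{x\to0}X_x\ge1$ almost surely.

\section{Appendix}

Comparison of maxima through the smooth approximation $\beta^{-1}\log\sum_xe^{\beta v(x)}$ is a method of Chatterjee \cite{Ch} and of Chernozhukov, Chetverikov and Kato \cite{CCK}. The resulting error depends on the number of coordinates. We remove this dependence by iterating the approximation along a sequence of partitions, with a different $\beta$ in each cell.

\begin{lemma}\label{lApp}
Let $(J,\rho)$ be a finite metric space with $0\in J$ and $\gamma_2(J,\rho)\le\gamma$, and let $0<\delta\le1$. Let $b_e\in\mathbb R^J$ and $\nu_e\ge0$ be finite families such that $b_e(0)=0$ and
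\begin{equation}\label{hyp}
\sum_e\nu_e(b_e(x)-b_e(y))^2\le\rho^2(x,y),\qquad|b_e(x)-b_e(y)|\le\delta\rho^2(x,y).
\end{equation}
Set $\Xi=\sum_e(N_e-\nu_e)b_e$ and $G=\sum_e\nu_e^{1/2}\xi_eb_e$, where the $N_e$ are independent Poisson variables with means $\nu_e$ and the $\xi_e$ are independent standard normal variables. If $\chi\in C^3(\mathbb R)$ and $|\chi'|,|\chi''|,|\chi'''|\le1$, then
\[
\big|E\chi(\max_J\Xi)-E\chi(\max_JG)\big|\le C\delta^{1/3},
\]
where $C$ depends only on $\gamma$.
\end{lemma}

\Proof Take partitions $\mathcal B_n$ that attain $\gamma_2(J,\rho)$ and eventually consist of singletons. We attach a function $\Phi_B$ on $\mathbb R^J$ to each cell $B\in\mathcal B_n$, by downward induction on $n$. (The dependence on $n$ is suppressed.) If $B=\{x\}$, let $\Phi_B(v)=v(x)$. Otherwise let $B_i$ be the cells of $\mathcal B_{n+1}$ contained in $B$, and set
\[
\Phi_B=\frac1\beta\log\sum_ie^{\beta\Phi_{B_i}},\qquad\beta=\frac{2^{n/2}}{\delta^{1/3}\Delta(B)}.
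\]
There are at most $2^{2^{n+1}}$ terms, so $0\le\Phi_B-\max_i\Phi_{B_i}\le2\delta^{1/3}2^{n/2}\Delta(B)$. The function $\Phi$ attached to $J\in\mathcal B_0$ therefore satisfies
\begin{equation}\label{approx}
0\le\Phi(v)-\max_Jv\le2\gamma\delta^{1/3}.
\end{equation}

Let $\partial_e$ denote differentiation in the direction $b_e$. Let $\langle\cdot\rangle$ be the average over $i$ with weights proportional to $e^{\beta\Phi_{B_i}}$, and let $D_{i,e}=\partial_e\Phi_{B_i}-\partial_e\Phi_B$. Direct differentiation gives
\begin{align*}
\partial_e\Phi_B&=\langle\partial_e\Phi_{B_i}\rangle,\\
\partial_e^2\Phi_B&=\langle\partial_e^2\Phi_{B_i}\rangle+\beta\langle D_{i,e}^2\rangle,\\
\partial_e^3\Phi_B&=\langle\partial_e^3\Phi_{B_i}\rangle+3\beta\langle D_{i,e}\,\partial_e^2\Phi_{B_i}\rangle+\beta^2\langle D_{i,e}^3\rangle.
\end{align*}
By induction, $\partial_e^2\Phi_B\ge0$, and $\partial_e\Phi_B$ is an average of the values of $b_e$ on $B$ with weights that do not depend on $e$. Hence $D_{i,e}$ is an average of differences $b_e(x)-b_e(y)$, $x,y\in B$, again with weights that do not depend on $e$. By (\ref{hyp}),
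\[
|D_{i,e}|\le\delta\Delta(B)^2,\qquad\sum_e\nu_eD_{i,e}^2\le\Delta(B)^2.
\]
Consequently,
\begin{align*}
\sum_e\nu_e\partial_e^2\Phi_B&\le\Big\langle\sum_e\nu_e\partial_e^2\Phi_{B_i}\Big\rangle+\delta^{-1/3}2^{n/2}\Delta(B),\\
|\partial_e^3\Phi_B|&\le\langle|\partial_e^3\Phi_{B_i}|\rangle+3\delta^{2/3}2^{n/2}\Delta(B)\,\partial_e^2\Phi_B.
\end{align*}
Let $\gamma_B=\max_{x\in B}\sum_{k\ge n}2^{k/2}\Delta(B_k(x))$. Since $\langle\partial_e^2\Phi_{B_i}\rangle\le\partial_e^2\Phi_B$, induction shows that the two left-hand sides are at most $\delta^{-1/3}\gamma_B$ and $3\delta^{2/3}\gamma_B\,\partial_e^2\Phi_B$ respectively. In particular,
\begin{equation}\label{der1}
\sum_e\nu_e\partial_e^2\Phi\le\gamma\delta^{-1/3},\qquad|\partial_e^3\Phi|\le3\gamma\delta^{2/3}\,\partial_e^2\Phi.
\end{equation}
Since $b_e(0)=0$ and $\Delta(J)\le\gamma$, (\ref{hyp}) also gives
\begin{equation}\label{der2}
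|\partial_e\Phi|\le\delta\gamma^2,\qquad\sum_e\nu_e(\partial_e\Phi)^2\le\gamma^2.
\end{equation}

Let $f=\chi\circ\Phi$ and $\Theta_e=\partial_e^2\Phi+(\partial_e\Phi)^2\ge0$. By (\ref{der1}), (\ref{der2}) and the chain rule,
\[
|\partial_e^3f|\le C\delta^{2/3}\Theta_e,\qquad|\partial_e\Theta_e|\le C\Theta_e,\qquad\sum_e\nu_e\Theta_e\le C\delta^{-1/3}.
\]
The middle inequality implies that $\Theta_e(v+rb_e)\le e^C\Theta_e(v)$ for $0\le r\le1$. By Taylor's formula, the function
\[
\mathcal R(v)=\sum_e\nu_e\Big(f(v+b_e)-f(v)-\partial_ef(v)-\tfrac12\partial_e^2f(v)\Big)
\]
therefore satisfies $|\mathcal R(v)|\le C\delta^{1/3}$ for all $v$.

For $0\le r\le1$ define $\Xi_r$ like $\Xi$, with $r\nu_e$ in place of $\nu_e$, and take it independent of $G$. Differentiating the Poisson weights and using Gaussian integration by parts, we get
\[
\frac d{dr}Ef\big(\Xi_r+\sqrt{1-r}\,G\big)=E\mathcal R\big(\Xi_r+\sqrt{1-r}\,G\big),\qquad0<r<1.
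\]
Hence $|Ef(\Xi)-Ef(G)|\le C\delta^{1/3}$. The lemma now follows from (\ref{approx}).\qed

\end{document}
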